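\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ep}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hS}{\widehat{\Sigma}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\hf}{\widehat{\varphi}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\cc}{\mathfrak{c}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title[Taut foliations, Dehn fillings and rotation numbers]{Co-orientable taut foliations in Dehn fillings of pseudo-Anosov mapping tori with fibers of positive genus}
\author{Claude}
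\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be the mapping torus of an orientation-preserving pseudo-Anosov homeomorphism of a compact surface $\Sigma$ of positive genus. On the $i$th boundary torus of $M$, let $(p_i;q_i)$ be the degeneracy locus and let $c_i$ be the number of circles of $\partial\Sigma$. We show that every Dehn filling of $M$ with multislope in $J_1\times\dots\times J_k$ has a co-orientable taut foliation, where $J_i$ is the open interval around the fiber slope with endpoints $\frac{p_i}{q_i\pm\kappa_i^{\pm}c_i}$. The numbers $\kappa_i^\pm$ are given by a formula in rotation numbers. They are bounded by a constant that does not change when further periodic orbits are removed from $\Sigma$. The invariant foliations need not be co-orientable. Zhao's theorem on co-orientation-reversing monodromy is the case $\kappa_i^\pm=1$.

An L-space example shows that $\kappa_i^\pm=1$ is impossible in general. For foliations transverse to the suspension flow, the best uniform constant stays bounded along the powers of a co-orientable map, and grows linearly along the powers of any other map.
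\end{abstract}
\maketitle

\section{Introduction}

The L-space conjecture (\cite{BGW}, \cite{J}) includes the prediction that a closed orientable irreducible $3$-manifold has a co-orientable taut foliation exactly when it is not an L-space. It is known that L-spaces have no such foliation (\cite{OS}, \cite{Bo}, \cite{KR}). This paper constructs taut foliations in Dehn fillings of pseudo-Anosov mapping tori.

We want to compare different punctured versions of one map, so we start from a closed surface. Let $\hS$ be a closed oriented surface of genus $g$. Let $\hf$ be an orientation-preserving pseudo-Anosov homeomorphism of $\hS$, where $1$-pronged singularities are allowed, and let $\hM$ be its mapping torus. Let $P\subseteq\hS$ be a nonempty finite invariant set containing the $1$-pronged points. Blowing up the points of $P$ to circles gives a compact surface $\Sigma$ and a pseudo-Anosov map $\varphi$ of $\Sigma$, with mapping torus $M$. Up to isotopy, every orientation-preserving pseudo-Anosov map of a surface with boundary arises in this way.

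Each closed orbit $\gamma$ of the suspension flow in $\hM$ has a period $c(\gamma)$ and a number of prongs $p(\gamma)$, which is $2$ if $\gamma$ is regular. The stable prongs trace out a multicurve $d(\gamma)$ on a small torus around $\gamma$, called the \emph{degeneracy locus}. Let $\gamma_1,\dots,\gamma_k$ be the orbits through $P$, and let $T_1,\dots,T_k$ be the corresponding components of $\partial M$. We write $c_i,p_i,d_i$ for the data of $\gamma_i$. In a basis consisting of a meridian $\mu_i$ and a circle $\lambda_i$ of $\partial\Sigma$, we have $d_i=p_i\mu_i+q_i\lambda_i$. The class $a\mu_i+b\lambda_i$ has slope $\frac ab$ (see Subsection \ref{conventions}). The Dehn filling of $M$ along a multislope $\s$ is denoted by $M(\s)$.

When $\partial\Sigma$ is connected, Roberts \cite{Ro} gives explicit intervals of slopes whose fillings have co-orientable taut foliations. For several boundary components, Kalelkar and Roberts \cite{KalR} obtain an unspecified neighborhood of $(0,\dots,0)$. If the stable foliation is co-orientable and $\varphi$ preserves its co-orientation, work of Gabai \cite{Ga} covers all multislopes that avoid the degeneracy slopes (see the introduction of \cite{Z1}). The other co-orientable case is the main theorem of \cite{Z1}.

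\begin{thm}[Zhao]\label{Zhao}
Suppose that the stable foliation of $\varphi$ is co-orientable and that $\varphi$ reverses the co-orientation. Let $J_i\subseteq\R P^1$ be the open interval that contains $0$ and has endpoints $\frac{p_i}{q_i+c_i}$ and $\frac{p_i}{q_i-c_i}$. Then for each rational $\s\in J_1\times\dots\times J_k$, the manifold $M(\s)$ has a co-orientable taut foliation transverse to the cores of the filling.
\end{thm}

Left-orderability of these fillings is studied in \cite{Z2}. Explicit ranges of slopes are also known for positive braid closures (\cite{Kr}, \cite{Nie}) and for fibered two-bridge links (\cite{Sa}). Massoni \cite{Ma} constructs taut foliations from pairs of contact structures. He deduces that large surgeries on a link transverse to a taut foliation have taut foliations, with a threshold depending on the link. Zung \cite{Zu} shows that foliations transverse to a pseudo-Anosov flow are carried by a veering triangulation. Massoni and Zung \cite{MZ} prove structure theorems for the set of boundary multislopes of foliations transverse to a fixed flow.

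In Theorem \ref{Zhao}, each $J_i$ is read off from the orbit $\gamma_i$, however many other orbits have been removed. We prove a theorem of this form without any co-orientability assumption.

\subsection{The main results}

\begin{defn}\label{admissible}
Let $v$ be a nowhere zero vector field tangent to the fibers of $\hM$, defined outside finitely many closed orbits, which include the singular ones. For a closed orbit $\gamma$, let $\ind_v(\gamma)$ be the index of $v$, within a fiber, at a point of $\gamma$. We call $v$ \emph{admissible} if
\[m_v(\gamma):=1-\ind_v(\gamma)\geqslant 1\qquad\text{for all }\gamma.\]
The clockwise angle from the stable direction to $v$ is a map to $\R/\pi\Z$. It defines an integral class $u_v$ in the first cohomology of the domain of $v$. The \emph{rotation number} of $v$ along $\gamma$ is
\[\rho_v(\gamma)=\frac{u_v(d(\gamma))}{p(\gamma)c(\gamma)}.\]
We call $v$ \emph{positive} (resp.\ \emph{negative}) if $\rho_v(\gamma)>0$ (resp.\ $\rho_v(\gamma)<0$) for all $\gamma$.
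\end{defn}

If $v$ is defined along $\gamma$, then $\rho_v(\gamma)$ is the average number of half-turns that $v$ makes per unit time, relative to the stable direction. The function $\rho_v$ attains a minimum and a maximum (Lemma \ref{Markov}). We call their difference the \emph{width} of $v$.

\begin{thm}\label{main}
Suppose that $g\geqslant 1$.

(a) $\hM$ has a positive admissible field $v^+$ and a negative admissible field $v^-$.

(b) Fix any such fields $v^+,v^-$. For an arbitrary set $P$ as above, put
\[\kappa_i^{\pm}=\frac{p_i\,|\rho_{v^\pm}(\gamma_i)|}{2\,m_{v^\pm}(\gamma_i)},\]
and let $J_i\subseteq\R P^1$ be the open interval that contains $0$ and has endpoints
\[\frac{p_i}{q_i+\kappa_i^+c_i}\qquad\text{and}\qquad\frac{p_i}{q_i-\kappa_i^-c_i}.\]
Then for each rational $\s\in J_1\times\dots\times J_k$, the manifold $M(\s)$ has a co-orientable taut foliation. It is transverse to the cores of the filling, and to the flow that the suspension flow induces on $M(\s)$.
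\end{thm}

Let $\Delta$ denote the geometric intersection number of multicurves on a torus. The hypothesis on $\s$ in Theorem \ref{Zhao} says that $\Delta(s_i,d_i)>\Delta(s_i,\partial\Sigma)$ for all $i$.

\begin{cor}\label{uniform}
Suppose that $g\geqslant1$. There is a constant $K$, depending only on $\hf$, such that for every $P$ the conclusion of Theorem \ref{main} (b) holds whenever
\[\Delta(s_i,d_i)>K\,\Delta(s_i,\partial\Sigma)\qquad\text{for } i=1,\dots,k.\]
One may take $K=\frac12(w+2)\max_\gamma p(\gamma)$, where $w$ is the width of any admissible field. At regular orbits, $K$ may be replaced by $w+2$.
\end{cor}

\begin{remark}\label{remark}
(a) Suppose that $\hf$ is co-orientation-reversing. Orient its unstable foliation, and on the fiber at height $t\in[0,1]$ turn the tangent field of this foliation through the angle $\pm\pi t$. After rescaling, we get fields $v^\pm$ on $\hM$ with $\rho_{v^\pm}\equiv\pm1$ and $m_{v^\pm}=\frac p2$. Then $\kappa_i^\pm=1$, and Theorem \ref{main} becomes Theorem \ref{Zhao}.

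(b) The orbits along which an admissible field has nonzero index have total period $2g-2$, counted with multiplicity. So there are only finitely many candidates for them. The extreme rotation numbers can be read off from the simple cycles of a Markov graph.

(c) The hypothesis on the genus is needed. If $g=0$ and $P$ contains all singular points, then no foliation of $M$ transverse to the flow has small positive slopes on all the $T_i$. This follows from the rigidity of spherical multislopes in \cite{MZ}.
\end{remark}

\subsection{The size of the constants}

It is natural to hope that Theorem \ref{Zhao} holds for all $\varphi$ of positive genus with no change in the intervals. This is false.

\begin{prop}\label{Lspace}
There is a pseudo-Anosov map of a surface of genus $3$ with eight boundary circles, each invariant and $3$-pronged, and a multislope $\s$ with $\Delta(s_i,d_i)=2$ and $\Delta(s_i,\partial\Sigma)=1$ for all $i$, such that $M(\s)$ is an L-space.
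\end{prop}

Let $K(\hf)$ be the infimum of the positive constants $K$ for which Corollary \ref{uniform} holds, including transversality to the flow. The next theorem shows that $K(\hf)$ has no universal bound, and that its growth detects co-orientability.

\begin{thm}\label{growth}
Suppose that $g\geqslant1$. If the stable foliation of $\hf$ is co-orientable, then $K(\hf^{\,n})\leqslant2$ for all $n\geqslant1$. Otherwise there is $C>0$ such that
\[C^{-1}n\leqslant K(\hf^{\,n})\leqslant Cn\qquad\text{for all }n\geqslant1.\]
\end{thm}

The closest earlier negative results are due to Baldwin and Etnyre \cite{BE} and to Zung \cite{Zu}. The former find open books with arbitrarily large fractional Dehn twist coefficients whose contact structures are not deformations of taut foliations. The latter uses veering triangulations to exclude transverse foliations near the degeneracy slope of certain one-cusped manifolds.

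\begin{ep}
Let $M$ be the magic manifold, with the coordinates $(x,y,z)$ on $H^1(M;\Z)$ used in \cite{Kin} and \cite{KKT}. The inequalities $x,y>0$ and $x,y>z$ define a fibered cone. The monodromy of a primitive class in it has no interior singularities, and has $p_ic_i=x,\ y,\ x+y-2z$ on the three tori. It is co-orientable exactly when $x,y$ are even and $z$ is odd.

It follows that $\pm(0,0,1)$ reduces modulo $2$ to the orientation class of the stable line field, so both of these classes have the form $u_v$. By the boundary formulas in \cite{KKT}, one of them takes the values $-x,-y,x+y$ on the three parts of $\partial\Sigma$. Formula \eqref{index} below then gives $m_v(\gamma_i)c_i=x,\ y,\ -z$. So $v$ is admissible for every primitive class in the cone with $z<0$. The closed orbits span the dual cone, which is generated by the functionals $x,y,x-z,y-z$. Hence $v$ has width at most $\frac12$. Throughout this family we may therefore take $\kappa^\pm\leqslant\frac52$ at all further orbits removed from $M$.
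\end{ep}

We do not claim that the intervals in Theorem \ref{main} are maximal, and we give no bound on $w$ in terms of the genus and the stretch factor. We also leave open whether Corollary \ref{uniform} holds with a universal constant if the foliations are not required to be transverse to the flow. By Proposition \ref{Lspace}, such a constant would be at least $2$.

\subsection{Organization}

Section \ref{preliminaries} fixes conventions and states the results that we quote on contact structures and on torsion. Theorem \ref{main} is proved in Section \ref{proof}. In Subsection \ref{canonical} we represent the canonical class of $\hM$ by closed orbits, which will be the zeros of an admissible field. In Subsection \ref{turning} we make a positive field turn monotonically along the flow. In Subsection \ref{slopes} we use it to build contact structures with prescribed boundary slopes. Subsection \ref{conclusion} assembles the proof. Section \ref{necessity} contains the proofs of Proposition \ref{Lspace} and Theorem \ref{growth}.

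\section{Preliminaries}\label{preliminaries}

\subsection{Conventions}\label{conventions}

We give $\hS$ the singular flat structure in which $\hf$ has derivative $\pm\operatorname{diag}(\Lambda,\Lambda^{-1})$, with $\Lambda>1$. All angles are measured clockwise. Thus the polar angle around a point increases along the circle obtained by blowing it up, when that circle is oriented as a boundary.

Let $Q\supseteq P$ be a finite invariant set containing all singular points, and let $S$ be the blow-up of $\hS$ at $Q$. The flat charts and the polar coordinates $(r,\phi)$, $r\geqslant0$, make $S$ a smooth surface. The map $\hf$ lifts to a diffeomorphism of $S$, which near $\partial S$ has the form
\begin{equation}\label{polar}
(r,\phi)\longmapsto(r\,f_1(\phi),\,f_2(\phi)),\qquad f_1>0,\quad f_2'>0.
\end{equation}
Let $N$ be the quotient of $S\times\R$ by $(z,t+1)\sim(\hf(z),t)$, and let $X=\partial_t$. The flow of $X$ is smooth and tangent to $\partial N$. Its closed orbits are dense, so it is nonwandering.

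Let $T$ be the component of $\partial N$ belonging to an orbit $\gamma$. Let $\lambda$ be an oriented circle of $\partial S$ in $T$. Let $\mu$ be any class that forms a basis with $\lambda$ and on which $dt$ is positive. The choice of $\mu$ affects only the names of the slopes. The degeneracy locus, oriented by the flow, is $d=p\mu+q\lambda$. For a slope $s=\frac ab\neq\frac pq$ we put
\[h(s)=\frac{ca}{pb-qa}.\]
This is the time gained per stable prong passed, along a curve of slope $s$ transverse to $X$. The function $h$ is a projective coordinate on $\R P^1-\{\frac pq\}$, and
\begin{equation}\label{h}
h(0)=0,\qquad h\Big(\frac{p}{q+\kappa c}\Big)=\frac1\kappa,\qquad |h(s)|=\frac{\Delta(s,\partial S)}{\Delta(s,d)}.
\end{equation}

If $\s$ avoids the degeneracy slopes, then $M(\s)$ is obtained by collapsing a foliation of $\partial M$ by circles transverse to the flow \cite{F3}. The result carries the \emph{induced flow}, which is pseudo-Anosov, possibly with $1$-pronged orbits.

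\subsection{Rotation numbers}

Let $v$ be a field as in Definition \ref{admissible}, and take $Q$ so large that $v$ is defined on $\Int(N)$. After a homotopy, $v$ is a smooth nowhere zero field on $N$ tangent to the fibers. Homotopies do not change $m_v$ or $\rho_v$.

Consider the angle $\Theta$ from $\partial_r$ to $v$ on a boundary torus $T$. Along $\lambda$ it changes by $2\pi(\ind_v-1)$. Along $d$ the stable direction is radial, so $\Theta$ changes by $\pi u_v(d)$. Thus
\begin{equation}\label{Theta}
\int_\lambda d\Theta=-2\pi m_v(\gamma),\qquad \int_d d\Theta=\pi pc\,\rho_v(\gamma).
\end{equation}
The angle from $\partial_r$ to the stable direction changes by $-p\pi$ along $\lambda$. Hence
\begin{equation}\label{index}
2m_v(\gamma)=p-u_v(\lambda).
\end{equation}

The next lemma is a form of Fried's description of homology directions \cite{F1}.

\begin{lm}\label{Markov}
The function $\rho_v$ attains a minimum $\rho_0$ and a maximum $\rho_1$. If $\omega$ is a smooth closed $1$-form on $N$ representing $u_v$, then there is a constant $C$ such that
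\[\rho_0\tau-C\leqslant\int_I\omega\leqslant\rho_1\tau+C\]
for every orbit segment $I$ of $X$ of duration $\tau$.
\end{lm}

\begin{proof}
The values of $\rho_v$ are the averages of $\omega(X)$ over the closed orbits of $X$, including those in $\partial N$. Choose a Markov partition for $\hf$ with no point of $Q$ in the interior of a rectangle. Let $G$ be the directed graph with a vertex for each rectangle, and an edge $R\to R'$ for each component of $\Int(R)\cap\hf^{-1}(\Int(R'))$. On $\Int(R)\times\{0\}$, the form $\omega$ has a bounded primitive $F_R$. By Stokes' theorem,
\[F_R(z)+\int_{\{z\}\times[0,1]}\omega-F_{R'}(\hf(z))\]
is constant on each such component. Call this constant the weight of the edge. Along an orbit that avoids the sides of the rectangles, the integral of $\omega$ differs by a bounded amount from the weight of the corresponding path in $G$.

Let $\rho_0,\rho_1$ be the least and the greatest mean weight of a simple cycle of $G$. Every path splits into simple cycles and a path of bounded length. This gives the inequalities for a dense set of orbits, and hence for all orbits. In particular $\rho_0\leqslant\rho_v\leqslant\rho_1$.

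Finally, fix a cycle of $G$. Take points whose itineraries repeat it more and more times, and let $z\in S$ be a limit of them. The forward average of $\omega(X)$ from $z$ is the mean weight of the cycle. The image of $z$ in $\hS$ lies on the stable leaf of a periodic point, so the orbit of $z$ is forward asymptotic to a closed orbit of $X$. Hence $\rho_0$ and $\rho_1$ are attained.
\end{proof}

\subsection{Foliations and contact structures}

Let $\mathcal Z$ be the set of real multislopes, avoiding the degeneracy slopes, that are induced on $\partial N$ by $C^0$-foliations transverse to $X$. Define $\mathcal Z^+$ and $\mathcal Z^-$ in the same way, using positive and negative contact structures transverse to $X$.

We use the ziggurat intersection theorem and the Dehn filling theorem stated in the introduction of \cite{MZ}. They hold for any smooth nonsingular nonwandering flow on a compact oriented $3$-manifold with torus boundary, other than $S^1\times D^2$ and $T^2\times I$, provided that the flow is tangent to the boundary and has no Reeb annulus there. So they apply to $(N,X)$.

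\begin{thm}[Massoni--Zung]\label{MZ}
(a) $\mathcal Z=\mathcal Z^+\cap\mathcal Z^-$.

(b) For each rational multislope in the interior of $\mathcal Z$, there is a foliation transverse to $X$ that meets $\partial N$ in a foliation by circles of that multislope.
\end{thm}

Collapsing the circles in (b) gives a foliation of the filled manifold transverse to the induced flow; see \cite[Section 14]{MZ}.

\subsection{The zeta function}

Let $f$ be an orientation-preserving homeomorphism of a closed oriented surface of genus $g\geqslant1$, let $Y$ be its mapping torus, and let $H=H_1(Y;\Z)$. The \emph{canonical class} $\cc\in H$ is the Poincar\'e dual of the Euler class of the cotangent bundle along the fibers, defined after isotoping $f$ to a diffeomorphism. It has degree $2g-2$ over $S^1$.

A Nielsen class $F$ of fixed points of $f^n$ determines a free homotopy class of closed orbits of length $n$, and hence an element $[F]\in H$. It is \emph{essential} if its index is nonzero. Essential classes persist under isotopies of $f$, with the same indices and free homotopy classes. Writing $H$ multiplicatively, put
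\[\zeta=\exp\Big(\sum_{n\geqslant1}\frac1n\sum_{F}\ind(f^n,F)\,[F]\Big).\]
This series is the expansion of Turaev's maximal abelian torsion of $Y$, for the Euler structure of the suspension flow (\cite{F2}, \cite{HL}). We therefore regard $\zeta$ as an element of the ring of fractions of $\Z[H]$. Turaev's duality and integrality theorems \cite{Tu} give the following, where the bar is induced by inversion in $H$.

\begin{thm}[Fried, Hutchings--Lee, Turaev]\label{torsion}
We have $\zeta=\cc\,\overline{\zeta}$. If $b_1(Y)\geqslant2$, then $\zeta\in\Z[H]$.
\end{thm}

The sign and the exponent of $\cc$ in this identity are fixed by the degree map, which sends $\zeta$ to $\det(1-tf_*)/(1-t)^2$. Here $f_*$ is the action on the first homology of the fiber.

\section{Proof of the main theorem}\label{proof}

\subsection{Closed orbits representing the canonical class}\label{canonical}

Nielsen proved that an orientation-preserving homeomorphism of a closed surface of genus $g\geqslant3$ has a point of period at most $2g-2$. Dicks and Llibre \cite{DL} settled the case $g=2$. We need the following refinement, which prescribes the integral homology class.

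\begin{prop}\label{effective}
Let $f$ be an orientation-preserving homeomorphism of a closed oriented surface of genus $g\geqslant1$. Then $\cc=\sum_j n_j[\eta_j]$ for a finite, possibly empty, family of closed orbits $\eta_j$ of the suspension flow and positive integers $n_j$.
\end{prop}

\begin{proof}
If $g=1$, then $f$ is isotopic to a linear map. The tangent bundle along the fibers is then pulled back from $S^1$, so $\cc=0$.

Let $g\geqslant2$. By the definition of $\zeta$, the conclusion holds whenever $\cc$ has nonzero coefficient in $\zeta$. Put $D=\det(1-f_*)$.

Suppose that $D=0$. Then $b_1(Y)\geqslant2$. By Theorem \ref{torsion}, the coefficient of $\cc$ equals the coefficient of the identity of $H$, which is $1$.

Suppose that $D\neq0$. Then $H=\langle t\rangle\times A$, where $t$ has degree one and $A$ is a finite group of order $|D|$. Write $\cc=t^{2g-2}a_0$ with $a_0\in A$. A character $\chi$ of $A$ specializes $\zeta$ to the twisted Lefschetz zeta function $\zeta_\chi(t)$. If $\chi\neq1$, the twisted homology of the fiber vanishes in degrees $0$ and $2$, so $\zeta_\chi$ is a polynomial with constant term $1$. Theorem \ref{torsion} gives
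\[\zeta_\chi(t)=\chi(a_0)\,t^{2g-2}\,\zeta_{\overline\chi}(t^{-1}).\]
Hence the coefficient of $t^{2g-2}$ in $\zeta_\chi$ is $\chi(a_0)$. For $\chi=1$, write $\det(1-tf_*)=\sum e_jt^j$, so that $e_j=e_{2g-j}$ and $e_0=1$. The coefficient of $t^{2g-2}$ in $\zeta_1$ is
\[\sum_{j=0}^{2g-2}(2g-1-j)e_j=1+\sum_{j=0}^{2g}(2g-1-j)e_j=1+(g-1)D.\]
By Fourier inversion on $A$, the coefficient of $\cc$ in $\zeta$ is
\[\frac{(|D|-1)+1+(g-1)D}{|D|}=1+(g-1)\frac{D}{|D|}.\]
This is nonzero unless $g=2$ and $D<0$.

For the rest of the proof, assume that $g=2$ and $D<0$. Then $f_*$ has a real eigenvalue greater than $1$, so the mapping class of $f$ is not periodic. By \cite{BH}, $f$ is isotopic to a map $f_0$ that commutes with a hyperelliptic involution $\iota$. If the mapping class is pseudo-Anosov, we take $f_0$ to be pseudo-Anosov, by lifting the pseudo-Anosov representative from the sphere with six marked points.

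We claim that if $\{y,\iota y\}$ is invariant under $f_0$, then the suspension of the divisor $y+\iota y$ represents $\cc$. The quotient of the mapping torus of $f_0$ by $\iota$ is $S^2\times S^1$, and this suspension is the transfer of the positive generator of $H_1(S^2\times S^1)$. To compute its class, we may thus make $f_0$ smooth by an equivariant isotopy and use any smooth section of the sphere bundle. Give the fibers smoothly varying $\iota$-invariant complex structures. In each fiber, the preimage of the section is a canonical divisor. The holomorphic $1$-forms vanishing on these divisors form a complex line bundle over $S^1$, which is trivial. So the cotangent bundle along the fibers has a section with exactly these zeros. This proves the claim.

If $f_0$ is pseudo-Anosov, take a fixed point of the quotient map on $S^2$, and let $\{y,\iota y\}$ be its preimage. Every fixed point of an iterate of $f_0$ is an essential Nielsen class. So the closed orbits through $y$ and $\iota y$ are freely homotopic to closed orbits of $f$, and the claim finishes this case.

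In the reducible case, it suffices to find one essential fixed point class. Indeed, if a fixed point $y$ of $f_0$ lies in an essential class, then so does $\iota y$, and we conclude as before. We use the standard form of Jiang and Guo \cite[Section 3]{JG}. In that form, an annulus whose core is reversed contains two essential fixed point classes. Also, an isolated fixed point in the interior of a periodic or pseudo-Anosov piece is an essential class.

The reduction system contains at most one nonseparating curve. For in genus two, any two such curves span a Lagrangian subspace, and all eigenvalues of $f_*$ would then be roots of unity. If there is one nonseparating curve, it is reversed, because $D\neq0$, and we are done. Otherwise the system is a single separating curve. We are done if it is reversed.

If it is not reversed, then $f_*=A_1\oplus A_2$ and $D=(2-\tr A_1)(2-\tr A_2)<0$. Say $\tr A_1\geqslant3$. If the Lefschetz number $2-\tr A_1-\tr A_2$ is nonzero, there is an essential class. If it is zero, then $\tr A_2\leqslant-1$. The linear map $A_2$ of the torus then has at least three fixed points, all isolated. So the second piece has an isolated interior fixed point.
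\end{proof}

\subsection{Making a positive field turn}\label{turning}

A smooth nowhere zero field $v$ on $N$ tangent to the fibers lifts to a family of vectors $v(z,t)\in T_zS$. We say that $v$ is \emph{turning} if, for each $z\in S$, the direction of $v(z,t)$ rotates with strictly positive angular velocity as $t$ increases. The proof of the next lemma adapts Schwartzman's averaging argument \cite{Sch}.

\begin{lm}\label{average}
Every positive field is homotopic on $N$ to a turning field.
\end{lm}

\begin{proof}
Choose a smooth metric on the tangent bundle along the fibers of $N$. Let $E\to N$ be the circle bundle of its rays. The derivative of the flow of $X$ defines a flow $\Psi_\tau$ on $E$. Let $\theta\colon E\to\R/2\pi\Z$ be the angle from a ray to $v$. Let $A_\tau(e)\in\R$ be the net change of $\theta$ along the orbit from $e$ to $\Psi_\tau(e)$. Since the flow is linear on tangent planes, $|A_\tau(e)-A_\tau(e')|<\pi$ when $e,e'$ lie over the same point.

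Near $\partial N$, measure $\phi$ from a stable prong. The stable line is then spanned by $r\cos\phi\,\partial_r-\sin\phi\,\partial_\phi$. This vector lies in the same closed coordinate quadrant as $\cos\phi\,\partial_r-\sin\phi\,\partial_\phi$, which is continuous and nonzero up to the boundary. Consequently, on $\Int(N)$, the differential of the angle from the stable line to $v$ is $\pi\omega$ plus the differential of a bounded function, with $\omega$ as in Lemma \ref{Markov}.

The stable line field is invariant under the flow. So Lemma \ref{Markov} gives $A_\tau\geqslant\pi\rho_0\tau-C'$ over $\Int(N)$, and by continuity on all of $E$. As $\rho_0>0$, we can fix $L>0$ with $A_L>0$ everywhere. Define
\[\overline\theta(e)=\theta(e)+\frac1L\int_0^LA_\tau(e)\,d\tau\in\R/2\pi\Z.\]
This is the average of the maps $\theta\circ\Psi_\tau$. Each of them has degree $-1$ and negative derivative on the circle fibers of $E$, so the same is true of $\overline\theta$. Hence $\overline\theta^{-1}(0)$ is a smooth section of $E$. Letting $L$ tend to $0$ gives a homotopy from this section to $v$. Finally, the derivative of $\overline\theta$ along $\Psi$ is $A_L/L>0$. By implicit differentiation, the section is turning.
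\end{proof}

\subsection{Slopes realized by contact structures}\label{slopes}

A turning field and $X$ span a contact structure, as in Giroux's construction on torus bundles \cite{Gi}. We tilt this contact structure and then adjust it in a collar. That boundary slopes can be moved freely in one direction by twisting in a collar is well known, and is used in \cite{MZ}.

Let $\nu$ be a smooth area form along the fibers of $N$ with $\nu(\partial_r,\partial_\phi)>0$, and put $\Omega=dt\wedge\nu$.

\begin{prop}\label{contact}
Let $v$ be a positive admissible field. For each component $T$ of $\partial N$, with orbit $\gamma$, put $\kappa_T=\frac{p(\gamma)\rho_v(\gamma)}{2m_v(\gamma)}$ and choose a real slope $s_T$ with $h(s_T)<1/\kappa_T$. Then there is a $1$-form $\alpha$ on $N$ such that $\alpha(X)>0$, $\alpha\wedge d\alpha$ is a negative multiple of $\Omega$, and $\ker\alpha$ induces on each $T$ a foliation of slope $s_T$ without Reeb annuli.
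\end{prop}

\begin{proof}
By Lemma \ref{average}, we may assume that $v$ is turning.

\medskip\noindent\textbf{Part I: the slope with $h=1/\kappa_T$.}
Let $\beta$ be the $1$-form that vanishes on $X$ and equals $\nu(v,\cdot)$ on the fibers. In local coordinates $(x_1,x_2)$ on $S$, positive for $\nu$, we have $\beta=W(\cos\Theta\,dx_2-\sin\Theta\,dx_1)$ with $W>0$ and $\partial_t\Theta>0$. So
\[\beta\wedge d\beta=-W^2\,\partial_t\Theta\;dt\wedge dx_1\wedge dx_2.\]
Put $\alpha_0=\varepsilon\,dt+\beta$. Since $N$ is compact, $\alpha_0\wedge d\alpha_0$ is a negative multiple of $\Omega$ for small $\varepsilon>0$.

Fix $T$, and use the coordinates $(r,\phi)$. Then
\[\alpha_0|_T=\varepsilon\,dt+W\cos\Theta\,d\phi.\]
We orient all curves in $T$ transverse to $X$ by increasing $\phi$. By \eqref{polar}, the direction of $\partial_r$ is well defined along $T$. Let $\Gamma_\pm\subseteq T$ be the set where $v$ is a positive multiple of $\pm\partial_r$. By \eqref{Theta} and the inequality $\partial_t\Theta>0$, these are nonempty multicurves transverse to $X$, and their components alternate around $T$. The class of each component is annihilated by $d\Theta$. By \eqref{Theta}, it is a positive multiple of $d+\kappa_Tc\lambda$.

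Decrease $\varepsilon$ so that $\alpha_0$ is positive on the tangent vectors of $\Gamma_+$ and negative on those of $\Gamma_-$, for every $T$. Each annulus of $T-(\Gamma_+\cup\Gamma_-)$ then traps the leaves of $\ker\alpha_0|_T$, either forwards or backwards. So this foliation has a closed leaf parallel to $\Gamma_+$. By \eqref{h}, that leaf has $h=1/\kappa_T$.

\medskip\noindent\textbf{Part II: the slopes with $h<1/\kappa_T$.}
By \eqref{polar}, a collar of $T$ carries a $1$-form $\vartheta$ that is a positive multiple of $d\phi$. Let $R\geqslant0$ be a smooth defining function for $T$. Along $T$, the form $dR$ is a positive multiple of $dr$. Hence $\alpha_0\wedge dR\wedge\vartheta$ is a positive multiple of $\Omega$ on a thin closed collar. Let $\chi_0(R)\geqslant0$ be a non-increasing function supported in this collar, with $\chi_0(0)=1$. Put
\[\chi(R)=e^{-BR}\chi_0(R),\qquad\alpha_\sigma=\alpha_0+\sigma\chi\vartheta\quad(\sigma\geqslant0).\]
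Since $\vartheta\wedge d\vartheta=0$,
\[\alpha_\sigma\wedge d\alpha_\sigma=\alpha_0\wedge d\alpha_0+\sigma\big(\chi'\,\alpha_0\wedge dR\wedge\vartheta+\chi\,(\vartheta\wedge d\alpha_0+\alpha_0\wedge d\vartheta)\big).\]
We have $\chi'\leqslant-B\chi$. For large $B$, the coefficient of $\sigma$ is therefore a non-positive multiple of $\Omega$. So for all $\sigma\geqslant0$, the form $\alpha_\sigma$ is contact with the required sign, and $\alpha_\sigma(X)=\varepsilon$.

Let $\mathcal G_\sigma$ be the oriented foliation $\ker\alpha_\sigma|_T$. It is transverse to $\Gamma_+$ and to the closed orbits of $X$ in $T$. A Reeb annulus would have boundary parallel to both, and they have different slopes. So $\mathcal G_\sigma$ has no Reeb annulus. Its asymptotic direction in $H_1(T;\R)$ is thus well defined, and it is continuous in $\sigma$, by the continuity of rotation numbers of return maps.

This direction lies in the half-plane $\{xd+y\lambda: y\geqslant0\}$, on which $h=cx/y$. At $\sigma=0$ it is the direction of $d+\kappa_Tc\lambda$. As $\sigma\to\infty$, the oriented tangent lines of $\mathcal G_\sigma$ converge uniformly to $-X$, so the asymptotic direction tends to $-d$. Hence $\mathcal G_\sigma$ has slope $s_T$ for some $\sigma$. We make this choice independently in disjoint collars of the boundary tori.
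\end{proof}

\subsection{The proof of Theorem \ref{main}}\label{conclusion}

\begin{proof}[The proof of (a)]
Apply Proposition \ref{effective} to $\hf$. Smooth $\hf$ near its singular points, without moving these points or the orbits $\eta_j$. The tangent bundle along the fibers is then a complex line bundle whose first Chern class is dual to $-\sum n_j[\eta_j]$. Complex line bundles are classified by their first Chern classes. So this bundle has a section that vanishes exactly along the $\eta_j$, with index $-n_j$. Restrict the section to the complement of neighborhoods of the singular orbits, where the smoothing changed nothing, and extend it over the punctured neighborhoods. The result is an admissible field $v$.

Let $\rho_0,\rho_1$ be its extreme rotation numbers, and let $w=\rho_1-\rho_0$. For $l\in\Z$, rotating $v$ through the angle $2\pi lt$ preserves $m_v$ and adds $2l$ to $\rho_v$. Define $v^+$ by choosing $l$ with $0<\rho_0+2l\leqslant2$. Define $v^-$ by choosing $l$ with $-2\leqslant\rho_1+2l<0$. These fields are positive and negative respectively, and
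\begin{equation}\label{bound}
|\rho_{v^\pm}|\leqslant w+2.\qedhere
\end{equation}
\end{proof}

\begin{proof}[The proof of (b)]
Choose $Q\supseteq P$ so that both $v^+$ and $v^-$ are defined on $\Int(N)$. Define $\kappa_T^\pm>0$ for every component $T$ of $\partial N$ by the formula in the theorem. Let $U$ be the open set of real multislopes on $\partial N$ that satisfy
\[-1/\kappa_T^-<h(s_T)<1/\kappa_T^+\qquad\text{for all }T.\]
By Proposition \ref{contact} applied to $v^+$, every point of $U$ is realized by a contact structure transverse to $X$ that is negative with respect to $\Omega$. Reversing the orientation of $\hS$ changes the signs of $\rho$, $h$ and $\Omega$, and preserves $m$. So the same proposition, applied to $v^-$, realizes every point of $U$ by a contact structure of the opposite sign. By Theorem \ref{MZ} (a), $U\subseteq\mathcal Z$.

Let $\s\in J_1\times\dots\times J_k$ be rational. Extend it by the slope $0$ on the tori that come from $Q-P$. By \eqref{h}, the extended multislope lies in $U$, and filling $N$ along it gives $M(\s)$. Theorem \ref{MZ} (b) provides a foliation of $N$ transverse to $X$ whose boundary consists of circles of this multislope.

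This foliation is co-oriented by $X$. The union of the orbits meeting a given leaf is open, and closed orbits are dense, so every leaf meets a closed transversal. Capping off the boundary circles by meridian disks gives a co-orientable taut foliation of $M(\s)$ transverse to the cores. Collapsing the circles instead exhibits it as transverse to the induced flow.
\end{proof}

\begin{proof}[The proof of Corollary \ref{uniform}]
Start from any admissible field of width $w$, and form $v^\pm$ as in the proof of (a). These fields do not depend on $P$. By \eqref{bound} and the inequality $m_{v^\pm}\geqslant1$, we have $\kappa_i^\pm\leqslant\frac12p_i(w+2)$. The corollary now follows from (b) and \eqref{h}.
\end{proof}

\section{The proofs of Proposition \ref{Lspace} and Theorem \ref{growth}}\label{necessity}

\begin{proof}[The proof of Proposition \ref{Lspace}]
Four lines in general position in $\R P^2$ meet in six points. They cut $\R P^2$ into four triangles and three quadrilaterals, and each edge lies on exactly one triangle. Let $D$ be the regular right-angled hyperbolic $12$-gon. Identify each triangle with the quotient of $D$ by a rotation of order $4$, and each quadrilateral with the quotient of $D$ by a rotation of order $3$. We obtain a hyperbolic orbifold $\mathcal O$ with underlying surface $\R P^2$, in which the four lines are closed geodesics. Its unit tangent bundle $Y$ is an orientable Seifert fibered manifold over $\mathcal O$. Every orientable Seifert fibered manifold over $\R P^2$ is an L-space \cite{BGW}.

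We use Birkhoff's construction of a section for the geodesic flow, in the form described in \cite{F3}. Foliate the interior of each triangle, minus its cone point, by strictly convex closed curves around the cone point. Let $\Sigma\subseteq Y$ be the closure of the set of unit vectors tangent to these curves, in both directions. Over each triangle this set is an annulus. Over each of the six vertices, two of the annuli are glued along two arcs of the fiber. So $\chi(\Sigma)=-12$. The boundary of $\Sigma$ consists of the eight oriented lifts of the four lines, each covered once. Hence $\Sigma$ has genus $3$.

After smoothing, $\Int(\Sigma)$ is transverse to the geodesic flow. Any geodesic other than the four lines, within bounded time, either crosses the interior of a triangle or passes between two quadrilaterals through a vertex. In both cases it meets $\Sigma$. So the exterior $M$ of $\partial\Sigma$ fibers with fiber $\Sigma$. By \cite{F3}, the monodromy is pseudo-Anosov, and its stable foliation is cut out by the weak stable foliation of the geodesic flow. It has no interior singularities, so it has $-2\chi(\Sigma)=24$ boundary prongs. By symmetry there are three on each circle.

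Let $\s$ consist of the meridians of the eight orbits in $Y$. Each $s_i$ meets $\partial\Sigma$ once. It meets $d_i$ twice, because the geodesic flow is Anosov. Finally, $M(\s)=Y$.
\end{proof}

We turn to Theorem \ref{growth}. Suppose that $P$ contains all singular points. Choose flat coordinates in which the unstable direction is horizontal, and draw them so that angles increase from east to north. The horizontal and vertical directions divide a neighborhood of each point of $P$ into \emph{quadrants}. A quadrant is \emph{positive} if its directions have positive slope. A regular point has two positive quadrants. A \emph{rectangle} will be an immersed Euclidean rectangle with horizontal and vertical sides. It is \emph{empty} if no point of $P$ lies in its interior.

We recall the veering triangulation (\cite{Ag}, \cite{Gu}), lifted to the infinite cyclic cover $(\hS-P)\times\R$. Its edges are the diagonals of empty rectangles that join points of $P$. A face is spanned by a corner of an empty rectangle and one point on each of the two opposite sides, all three in $P$. The $2$-skeleton is a branched surface, in which the faces along an edge form two stacks.

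Let $e$ be an edge of positive slope. Push the north, south, east and west sides of its rectangle outward, one at a time, until they reach points $z_N,z_S,z_E,z_W$ of $P$. Each of these points spans a face with $e$. One stack has the face of $z_W$ at the bottom and that of $z_N$ at the top. The other has the face of $z_E$ at the bottom and that of $z_S$ at the top.

On the boundary cylinder over a point of $P$, the branched surface induces a train track. Its switches are the ends of edges, and its branches are the corners of faces. We call a branch a \emph{rung} if its two edges lie in different quadrants. By the description of faces, these quadrants are then adjacent. The other branches join the edges ending in each quadrant into a line, in order of slope.

Zung \cite[Proposition 1.3]{Zu} proves that a foliation transverse to a transitive pseudo-Anosov flow, with $1$-pronged orbits allowed, splits open to a lamination fully carried by the $2$-skeleton of the veering triangulation. For the induced flow on $M(\s)$, this lamination has closed boundary leaves of slope $s_i$ on each $T_i$. They come from the meridian disks of the foliation around the cores.

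\begin{lm}\label{collision}
Lift a lamination carried by the $2$-skeleton to the infinite cyclic cover, and let $e$ be an edge of positive slope. Then at no more than one end of $e$ is there a boundary leaf that both enters and leaves the switch along branches that are not rungs.
\end{lm}

\begin{proof}
Such a leaf at the southwest end joins the faces of $z_E$ and $z_N$. Such a leaf at the northeast end joins the faces of $z_W$ and $z_S$. The two corresponding sheets of the lamination along $e$ would be ordered oppositely in the two stacks. So they would cross.
\end{proof}

\begin{lm}\label{chain}
Suppose that the stable foliation of $\hf$ is not co-orientable. Then $P$ can be chosen with the following property: whenever one positive quadrant is selected at each point of $P$, some edge has both ends in selected quadrants.
\end{lm}

\begin{proof}
The branched double cover $\widetilde\Sigma$ of $\hS$ that orients the invariant foliations is a connected translation surface. A lift of a regular point singles out one of the two positive quadrants at that point, namely the northeast quadrant of the lift. For $y,y'\in\widetilde\Sigma$, write $y\to y'$ if they are the southwest and northeast corners of a closed rectangle that avoids the lifts of the singular points. This relation is open.

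Let $z$ be a regular periodic point, with lifts $z_1$ and $z_2$. For all but countably many directions, the straight ray from $z_1$ is dense in $\widetilde\Sigma$. Choose such a direction pointing northeast. The ray eventually enters the southwest quadrant of $z_2$, arbitrarily close to $z_2$. Subdividing it finely gives a chain $z_1\to\dots\to z_2$. In the same way there is a chain $z_2\to\dots\to z_1$. Periodic points are dense, so we may assume that all terms of both chains lie over periodic points.

Let $P$ consist of the singular points and the orbits of these periodic points. If a rectangle of a chain has a lift of a point of $P$ in its interior, insert this lift into the chain. After finitely many insertions, every arrow corresponds to an edge.

Consider a selection for which no edge has both ends selected. If $y\to y'$ is an arrow and the northeast quadrant of $y$ is selected, then the southwest quadrant of $y'$ is not. So the northeast quadrant of $y'$ is selected. Following one of the two chains, we find that both positive quadrants at $z$ are selected. This is a contradiction.
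\end{proof}

\begin{proof}[The proof of Theorem \ref{growth}]
Suppose first that the stable foliation is co-orientable. Turn the oriented unstable direction through the angle $\pm\pi t$ if $\hf^{\,n}$ reverses it, and through $\pm2\pi t$ otherwise. As in Remark \ref{remark} (a), Theorem \ref{main} applies with all $\kappa_i^\pm$ equal to $1$ or $2$.

Now suppose that it is not co-orientable. An admissible field of width $w$ for $\hf$ lifts to an admissible field of width $nw$ for $\hf^{\,n}$. So Corollary \ref{uniform} gives the upper bound.

For the lower bound, fix $P$ as in Lemma \ref{chain}. Define the \emph{height} of an edge $e$ to be $\log|\operatorname{slope}(e)|/(2\log\Lambda)$. The map $\hf$ shifts heights by $1$. Choose $l\geqslant1$ such that $\hf^{\,l}$ fixes every quadrant at $P$. Let $B$ bound the difference of the heights of two edges of a face, and put $L=B+l$. These choices do not depend on $n$.

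Let $M_n$ be the mapping torus of $\varphi^n$. Suppose that $M_n(\s)$ has a foliation transverse to the induced flow, and that $h(s_i)\geqslant h_0>0$ for all $i$. We claim that
\begin{equation}\label{slow}
h_0\leqslant 2|P|L/n.
\end{equation}

Lift Zung's lamination to the infinite cyclic cover. For each $z\in P$, choose a lift $\ell_z$ of a closed boundary leaf to the cylinder over $z$. If this leaf has class $a\mu+b\lambda$, then over one period $\ell_z$ gains height $nca>0$ and crosses $2(pb-qa)$ rungs. So $\ell_z$ has on average at most $2/(nh_0)$ rungs per unit of height. If \eqref{slow} fails, the lines $\ell_z$ together have on average fewer than $1/L$ rungs per unit of height. There is then an interval $[t_0,t_0+L]$ of heights in which no rung of any $\ell_z$ begins.

Follow $\ell_z$ from the switch after its last switch of height less than $t_0$, until the height first exceeds $t_0+L$. This subpath starts at height at most $t_0+B$ and has no rungs, so it stays in one quadrant. Along it, the height increases with the polar angle, so the quadrant is positive. Select this quadrant at $z$. At every switch of this quadrant with height in $(t_0+B,t_0+L]$, the line $\ell_z$ enters and leaves along branches that are not rungs.

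By Lemma \ref{chain}, some edge has both ends in selected quadrants. After applying a power of $\hf^{\,l}$, we may assume that its height lies in $(t_0+B,t_0+L]$. This contradicts Lemma \ref{collision}, and \eqref{slow} follows.

Finally, if Corollary \ref{uniform} holds for $\hf^{\,n}$ with the constant $K$, then \eqref{slow} holds for every rational $h_0\in(0,1/K)$. Hence $K(\hf^{\,n})\geqslant n/(2|P|L)$.
\end{proof}

\end{document}
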